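\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bs}{\backslash}
\newcommand{\betti}{\beta^{(2)}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak normality and finite $L^2$-Betti numbers]{Weak normality, finite $L^2$-Betti numbers, and vanishing below twice the rank}
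\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Furman and Sauer showed that the $L^2$-Betti numbers of a group vanish up to degree $n$ if those of the intersections of at most $n+1$ conjugates of a subgroup vanish in suitable degrees. We show that, except for commensurated intersections, vanishing can be weakened to finiteness. Each degree in which this is done costs one more conjugate, and $2n$ conjugates always suffice. The bound $2n$ is optimal. The subgroups also need not be conjugate. As an application, the $L^2$-Betti numbers of $\SL_n(R)$ vanish below degree $2n-2$ for every integral domain $R$ with enough units, and this range is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a subgroup of a group $\Gamma$. U.~Bader, A.~Furman and R.~Sauer prove in~\cite[Theorem~1.3]{BFS} that the $L^2$-Betti numbers $\betti_i(\Gamma)$ vanish for $i\le n$ if
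\begin{equation}\label{eq:BFS}
\betti_i(\Lambda^{\gamma_0}\cap\ldots\cap\Lambda^{\gamma_k})=0\quad\text{whenever $i+k\le n$ and $\gamma_0,\ldots,\gamma_k\in\Gamma$.}
\end{equation}
Here $\Lambda^\gamma=\gamma^{-1}\Lambda\gamma$. Another line of work, going back to W.~L\"uck and D.~Gaboriau \cite[Th\'eor\`eme~6.8]{gaboriau}, shows that for certain subgroups of infinite index the single number $\betti_n(\Lambda)$ only has to be finite. This is due to J.~Peterson and A.~Thom for $n=1$ and s-normal subgroups~\cite{PT}, to Sauer and Thom for all $n$ and normal subgroups~\cite{ST}, and to P.~S\'anchez-Peralta for subgroups containing a normal subgroup~\cite{SP}. In the last two results the $L^2$-Betti numbers of the normal subgroup have to vanish below degree~$n$.

In this article we weaken vanishing to finiteness in \emph{all} positive degrees of~\eqref{eq:BFS}, and we determine how many subgroups one has to intersect in return. Finiteness is usually much easier to verify. For instance, $\betti_i$ is finite for every group of type $\mathrm{FP}_i$.

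Throughout, the groups whose $L^2$-Betti numbers we consider are countable, and so are the rings over which we form them and the sets which they permute.

\begin{definition}\label{def:conf}
Let $\Lambda_0,\ldots,\Lambda_m$ be subgroups of $\Gamma$, not necessarily distinct.
\begin{enumerate}
\item A \emph{configuration $\omega$ of size $k+1$}, where $k\ge0$, consists of a set $J\subset\{0,\ldots,m\}$ with $k+1$ elements and a $\Gamma$-orbit in $\prod_{j\in J}\Gamma/\Lambda_j$. We write $\Lambda^\omega$ for the stabilizer of a point of this orbit. It has the form $\bigcap_{j\in J}\Lambda_j^{\gamma_j}$ and is well defined up to conjugacy.
\item The configuration $\omega$ is \emph{saturated} if, for some $j\in\{0,\ldots,m\}$, all orbits of $\Lambda^\omega$ in $\Gamma/\Lambda_j$ are finite.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:commensurated}
If $\Lambda^\omega$ is finite, then $\omega$ is saturated. If all $\Lambda_j$ are equal to one subgroup $\Lambda$, then $\omega$ is saturated if and only if $\Delta=\Lambda^\omega$ is \emph{commensurated}, that is, $[\Delta:\Delta\cap\Delta^\gamma]<\infty$ for all $\gamma\in\Gamma$. Indeed, saturation means that $[\Delta:\Delta\cap\Lambda^\gamma]<\infty$ for all $\gamma$. The two conditions agree because every conjugate of $\Delta$ is a finite intersection of conjugates of $\Lambda$, and every conjugate of $\Lambda$ contains a conjugate of $\Delta$.
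\end{example}

We say that a function $f\colon\Omega\to[0,\infty]$ \emph{tends to zero} on $\Omega$ if the set $\{f\ge\varepsilon\}$ is finite for every $\varepsilon>0$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $n,d\ge0$, and let $\Lambda_0,\ldots,\Lambda_{n+d}$ be subgroups of infinite index in $\Gamma$. For $i\in\{0,\ldots,n\}$ let $\Omega_i$ be the set of configurations whose size $k+1$ satisfies
\[
i+k\le n+d\qquad\text{and}\qquad 2i+k\le 2n.
\]
Assume that the functions $f_i\colon\Omega_i\to[0,\infty]$, $f_i(\omega)=\betti_i(\Lambda^\omega)$, have the following properties.
\begin{enumerate}
\item Every $f_i$ takes finite values.
\item Every $f_i$ tends to zero on the set of saturated configurations in $\Omega_i$.
\item For all but at most $d$ degrees $i$, the function $f_i$ tends to zero on $\Omega_i$.
\end{enumerate}
Then $\betti_i(\Gamma)=0$ for every $i\in\{0,\ldots,n\}$.
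\end{theorem}

Apart from the trivial case of finite index, the theorem of Bader, Furman and Sauer is the case where $d=0$, all $\Lambda_j$ coincide, and all $f_i$ are identically zero.

At the other extreme, condition (3) follows from (2) if $d=n-1$, because $\Omega_n$ is finite and $f_0$ is supported on saturated configurations. All configurations then have size at most $2n$. With Example~\ref{ex:commensurated} we obtain a statement that has no vanishing hypothesis at all. (For a subgroup of finite index it is obvious.)

\begin{corollary}\label{cor:2n}
Let $n\ge1$ and $\betti_n(\Gamma)\ne0$. Let $\Lambda<\Gamma$ be a subgroup such that, for $1\le i\le n$, every intersection of at most $2(n-i)+1$ conjugates of $\Lambda$ has finite $i$-th $L^2$-Betti number. Then some intersection of at most $2n$ conjugates of $\Lambda$ is commensurated in $\Gamma$ and has a non-zero $L^2$-Betti number in some degree $\le n$.
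\end{corollary}

One might hope that $n+1$ conjugates suffice here, as they do in~\eqref{eq:BFS}. This is false for every $n\ge2$. In fact, neither of the two results holds with one subgroup fewer (see Subsection~\ref{subsec:optimal}).

\begin{theorem}\label{thm:optimal}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] For every $d\in\{0,\ldots,n-1\}$ there are a group $\Gamma$ with $\betti_n(\Gamma)\ne0$ and $n+d$ subgroups of infinite index which satisfy conditions (1)--(3) of Theorem~\ref{thm:main} and have no saturated configuration.
\item[(b)] There are a group $\Gamma$ with $\betti_n(\Gamma)\ne0$ and a subgroup $\Lambda$ such that all finite intersections of conjugates of $\Lambda$ have finite $L^2$-Betti numbers, and no intersection of at most $2n-1$ conjugates of $\Lambda$ is commensurated.
\end{enumerate}
\end{theorem}

Every function on a finite set tends to zero. So the case $d=0$ of Theorem~\ref{thm:main}, applied to the stabilizer of a point with infinite orbit, gives the following.

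\begin{corollary}\label{cor:orbits}
Let $\Gamma$ act on an infinite set $X$ with finitely many orbits on $X^{n+1}$. Assume that $\betti_i(\Gamma_x)<\infty$ for the stabilizer $\Gamma_x$ of every $x\in X^{k+1}$ whenever $i+k\le n$. Then $\betti_i(\Gamma)=0$ for every $i\in\{0,\ldots,n\}$.
\end{corollary}

Since the subgroups in Theorem~\ref{thm:main} need not be conjugate, we can use stabilizers of lines and of hyperplanes at the same time. This leads to the next two theorems, which are proved in Subsection~\ref{subsec:SL}.

\begin{theorem}\label{thm:SL}
Let $n\ge2$. Let $R$ be an integral domain such that for every non-zero ideal $I$ there are infinitely many units $x\in R$ with $x^n-1\in I$. Then
\[
\betti_i(\SL_n(R))=0\quad\text{for every $i\in\{0,\ldots,2n-3\}$.}
\]
The ring $R=\bbF_q[t,t^{-1}]$ satisfies the assumption, and for it $\betti_{2n-2}(\SL_n(R))\ne0$.
\end{theorem}

\begin{theorem}\label{thm:PGL}
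Let $K$ be an infinite field and $n\ge2$. Then $\betti_i(\PGL_n(K))=0$ for every $i\in\{0,\ldots,2n-2\}$.
\end{theorem}

The assumption on $R$ is the one of~\cite[Theorem~4.1]{BFS}, where it yields vanishing up to degree $n-1$. It holds for all rings listed in~\cite[Theorem~1.7]{BFS}. It also holds for every infinite local domain, such as a localization of $\bbZ[x_1,\ldots,x_m]$ at a prime ideal. For rings of $S$-integers the conclusion is known from the theory of lattices, so the interest lies in the other rings. F.~Ji and S.~Ye~\cite{JY} extended the vanishing results of~\cite{BFS} in a different direction, namely to a larger class of rings. The bound $2n-3$ also occurs in the connectivity of Rognes' common basis complex~\cite{MPW}, which we do not use.

\begin{remark}
The proof of Theorem~\ref{thm:main} has two steps. The first is an inequality (Theorem~\ref{thm:local}) obtained from Bernoulli site percolation on a join of $\Gamma$-sets. The second is a descent along intersections in which the degree drops at every step. The idea of exploiting infinite index through a Bernoulli shift over the cosets comes from the works~\cite{gaboriau,ST,PT,SP}. If $d=0$ and all $f_i$ are zero, as in Theorem~\ref{thm:SL}, the standard equivariant spectral sequence of the join would suffice. The inequality also shows that it is enough to verify~\eqref{eq:BFS} for \emph{random} tuples (Corollary~\ref{cor:random}).
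\end{remark}

\section{\texorpdfstring{$L^2$}{L2}-homology}\label{sec:review}

We use L\"uck's dimension theory~\cite[Chapter~6]{lueck}. Let $M$ be a finite von Neumann algebra with a faithful normal tracial state $\tau$. Every left $M$-module has a dimension $\dim_M\in[0,\infty]$. The dimension is additive in short exact sequences, and the dimension of a directed union of submodules is the supremum of their dimensions. Finitely generated submodules of projective $M$-modules are projective. See~\cite[Theorem~6.7]{lueck} for these facts. With $L(\Gamma)$ the group von Neumann algebra,
\[
\betti_i(\Gamma)=\dim_{L(\Gamma)}H_i(\Gamma,L(\Gamma)).
\]
One has $\betti_0(\Gamma)=1/|\Gamma|$, and passing to a subgroup of finite index multiplies $\betti_i$ by the index. By a theorem of Cheeger and Gromov~\cite{CG}, all $L^2$-Betti numbers of a group with an infinite amenable normal subgroup are zero.

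Now let $\Gamma$ act on a standard probability space $Z$ preserving the measure, and let $M=L^\infty(Z)\rtimes\Gamma$ with its canonical trace. The action need not be free.

\begin{lemma}\label{lem:corner}
Let $\Lambda<\Gamma$, and let $p\in L^\infty(Z)$ be a non-zero $\Lambda$-invariant projection. The functor $N\mapsto Mp\otimes_{L(\Lambda)}N$ is exact and multiplies dimensions by $\tau(p)$. In particular,
\[
\dim_MH_i(\Lambda,Mp)=\tau(p)\,\betti_i(\Lambda).
\]
\end{lemma}

\begin{proof}
A trace-preserving inclusion of finite von Neumann algebras is flat~\cite[Theorem~1.48]{sauer}. Since $p$ commutes with $L(\Lambda)$, the right $L(\Lambda)$-module $Mp$ is a direct summand of $M$, hence flat.

We have $\tau(pa)=\tau(p)\tau(a)$ for $a\in L(\Lambda)$. This gives the dimension formula for finitely generated projective modules. The functor preserves directed unions, so the formula holds for submodules of finitely generated free modules. By additivity it holds for finitely generated modules, and by taking directed unions for all modules. Finally, $H_i(\Lambda,Mp)\cong Mp\otimes_{L(\Lambda)}H_i(\Lambda,L(\Lambda))$ by flatness.
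\end{proof}

Let $C$ be a non-negative chain complex of $M$-$\bbC\Gamma$-bimodules. We write $H_*(\Gamma,C)$ for the homology of the total complex of $C\otimes_{\bbC\Gamma}P$, where $P$ is a free resolution of the trivial module $\bbC$~\cite[VII.5]{brown}. These are left $M$-modules. They commute with directed colimits, and short exact sequences of complexes induce long exact sequences. There is a spectral sequence with $E^1_{k,i}=H_i(\Gamma,C_k)$ converging to $H_{k+i}(\Gamma,C)$. Hence
\begin{equation}\label{eq:ss}
\dim_MH_n(\Gamma,C)\le\sum_{k=0}^n\dim_MH_{n-k}(\Gamma,C_k).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $\Gamma$-sets $X_j$ and a set $J$ of indices we put $X_J=\prod_{j\in J}X_j$, with the diagonal action.

\subsection{Chain complexes of random subcomplexes}\label{subsec:complexes}

The \emph{join} $X_0*\cdots*X_n$ is the simplicial complex whose vertex set is the disjoint union of the $X_j$ and whose simplices are the elements of the sets $X_J$, $\emptyset\ne J\subset\{0,\ldots,n\}$. We orient the simplices by the order of $J$. The stabilizer of a simplex fixes its vertices.

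Let $Y$ be a $\Gamma$-invariant subcomplex, and let $M=L^\infty(Z)\rtimes\Gamma$ be as above. The complex $M\otimes_{\bbC}C_*(Y)$ of simplicial chains with coefficients in $M$ consists of $M$-$\bbC\Gamma$-bimodules, with the right action $(m\otimes\sigma)\gamma=m\gamma\otimes\gamma^{-1}\sigma$. Suppose that for every vertex $v$ we are given a projection $p_v\in L^\infty(Z)$ such that $\gamma p_v\gamma^{-1}=p_{\gamma v}$. Put $p_\sigma=\prod_{v\in\sigma}p_v$ and
\[
C_k(Y,p)=\bigoplus_{\sigma\in Y,\ \dim\sigma=k}Mp_\sigma\otimes\sigma .
\]
This is a subcomplex of bimodules of $C(Y,1)=M\otimes C_*(Y)$, because $Mp_\sigma\subset Mp_{\sigma'}$ for every face $\sigma'$ of $\sigma$. One may think of $p_v$ as the event that the vertex $v$ is retained.

The module $C_k(Y,p)$ is the direct sum, over representatives $\sigma$ of the orbits of $k$-simplices, of the modules induced from the $\Gamma_\sigma$-modules $Mp_\sigma$. So Shapiro's lemma, Lemma~\ref{lem:corner} and~\eqref{eq:ss} give
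\begin{equation}\label{eq:bound}
\dim_MH_n\bigl(\Gamma,C(Y,p)\bigr)\le\sum_{\sigma\in\Gamma\bs Y}\tau(p_\sigma)\,\betti_{n-\dim\sigma}(\Gamma_\sigma),
\end{equation}
where the sum runs over the orbits of simplices with $p_\sigma\ne0$. The augmentation $m\otimes v\mapsto m$ is a chain map to the bimodule $M$, placed in degree $0$. It induces a homomorphism
\[
\aug\colon H_n\bigl(\Gamma,C(Y,p)\bigr)\to H_n(\Gamma,M).
\]

\subsection{An inequality for stabilizers}

In the following theorem every orbit is counted once, however many of its points lie in $\prod_j FB_j$. Note also that $F$ and $c$ depend only on $\Gamma$ and $n$.

\begin{theorem}\label{thm:local}
Let $\betti_n(\Gamma)\ne0$. There are a finite set $F\subset\Gamma$ and a constant $c>0$ with the following property. For all $\Gamma$-sets $X_0,\ldots,X_n$ and all non-empty finite subsets $B_j\subset X_j$,
\begin{equation}\label{eq:local}
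\sum_{\emptyset\ne J\subset\{0,\ldots,n\}}\ \frac{1}{\prod_{j\in J}|B_j|}\ \sum_{\Gamma x\in O_J}\betti_{n+1-|J|}(\Gamma_x)\ \ge\ c,
\end{equation}
where $O_J$ is the set of $\Gamma$-orbits in $X_J$ that meet $\prod_{j\in J}FB_j$.
\end{theorem}

\begin{proof}
\emph{Choice of $F$ and $c$.} Let $E$ be the join of $n+1$ copies of the $\Gamma$-set $\Gamma$. We write its vertices as $(\gamma,j)$. The reduced homology of $E$ vanishes below degree $n$. So the mapping cone of the augmentation $L(\Gamma)\otimes C_*(E)\to L(\Gamma)$ is exact in degrees $\le n$, and
\[
H_n\bigl(\Gamma,L(\Gamma)\otimes C_*(E)\bigr)\to H_n(\Gamma,L(\Gamma))
\]
is surjective. The complex $E$ is the directed union of the subcomplexes $E_F=\Gamma\cdot(F*\cdots*F)$, where $F\subset\Gamma$ is finite and non-empty. Hence there are $F$ and a real number $b>0$ such that the image of $H_n(\Gamma,L(\Gamma)\otimes C_*(E_F))$ in $H_n(\Gamma,L(\Gamma))$ has dimension at least $b$. Choose $\lambda\ge1$ with
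\[
(n+1)\,|F|^{n+1}e^{-\lambda}\le b/2,
\]
and put $c=b/(2\lambda^{n+1})$.

\emph{Percolation.} Let $X_j$ and $B_j$ be given, and put $t_j=\min\{1,\lambda/|B_j|\}$. Equip
\[
Z=\{0,1\}^{X_0\sqcup\cdots\sqcup X_n}
\]
with the shift action and with the product measure for which a coordinate indexed by $X_j$ equals $1$ with probability $t_j$. Let $M=L^\infty(Z)\rtimes\Gamma$, and let $p_x\in L^\infty(Z)$ be the coordinate function at $x$. Consider the subcomplex
\[
Y=\Gamma\cdot(FB_0*\cdots*FB_n)\subset X_0*\cdots*X_n.
\]
Its orbits of simplices are the elements of the sets $O_J$. For $\sigma\in X_J$ we have $\tau(p_\sigma)=\prod_{j\in J}t_j\le\lambda^{n+1}/\prod_{j\in J}|B_j|$. By~\eqref{eq:bound} it therefore suffices to prove that
\begin{equation}\label{eq:goal}
\dim_MH_n\bigl(\Gamma,C(Y,p)\bigr)\ge b/2.
\end{equation}

\emph{A chain map.} We send a vertex $(\gamma,j)$ of $E_F$ to the first retained point of $\gamma B_j$, if there is one. To make this precise, order each $B_j$ linearly. For $v=(\gamma,j)$ put $B_v=\gamma B_j$, with the order transported by $\gamma$. For $x\in B_v$ define
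\[
r_{v,x}=p_x\prod_{x'\in B_v,\ x'<x}(1-p_{x'}),\qquad\text{and let}\quad q_v=\sum_{x\in B_v}r_{v,x}=1-\prod_{x\in B_v}(1-p_x).
\]
These are projections in $L^\infty(Z)$. They satisfy $r_{v,x}\le p_x$ and $\gamma r_{v,x}\gamma^{-1}=r_{\gamma v,\gamma x}$ for all $\gamma\in\Gamma$. Moreover,
\begin{equation}\label{eq:small}
\tau(1-q_v)=(1-t_j)^{|B_j|}\le e^{-\lambda}.
\end{equation}
Define $\phi\colon C(E_F,q)\to C(Y,p)$ by
\[
\phi\bigl(m\otimes(v_0,\ldots,v_k)\bigr)=\sum_{x_0\in B_{v_0},\ldots,x_k\in B_{v_k}}m\,r_{v_0,x_0}\cdots r_{v_k,x_k}\otimes(x_0,\ldots,x_k).
\]
The simplices on the right belong to $Y$ by the definitions of $E_F$ and $Y$, and their coefficients lie in $Mp_{x_0}\cdots p_{x_k}$. The map $\phi$ is $M$-linear and $\Gamma$-equivariant. Since $m\in Mq_{v_0}\cdots q_{v_k}$, we have $m\sum_{x\in B_{v_l}}r_{v_l,x}=m$ for every $l$. It follows that $\phi$ commutes with each face map and with the augmentations. Thus
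\[
\aug\colon H_n\bigl(\Gamma,C(E_F,q)\bigr)\to H_n(\Gamma,M)
\]
factors through $H_n(\Gamma,C(Y,p))$. So~\eqref{eq:goal} follows once we show that the image of this map has dimension at least $b/2$.

\emph{The loss of dimension.} Let $Q=C(E_F,1)/C(E_F,q)$. The group $\Gamma$ acts freely on the simplices of $E_F$. Hence each $Q_k$ is induced from the trivial subgroup, and $H_i(\Gamma,Q_k)=0$ for $i>0$. There are at most $|F|^{n+1}$ orbits of $n$-simplices $\sigma$, and each contributes a summand $M/Mq_\sigma$ to $H_0(\Gamma,Q_n)$. By~\eqref{eq:ss} and~\eqref{eq:small},
\[
\dim_MH_n(\Gamma,Q)\le\dim_MH_0(\Gamma,Q_n)\le|F|^{n+1}(n+1)e^{-\lambda}\le b/2.
\]
Let $A=H_n(\Gamma,C(E_F,1))$, and let $A'\subset A$ be the image of $H_n(\Gamma,C(E_F,q))$. The long exact sequence gives $\dim_MA/A'\le b/2$. By Lemma~\ref{lem:corner} the functor $M\otimes_{L(\Gamma)}-$ is exact and preserves dimensions, so $\dim_M\aug(A)\ge b$ by the choice of $F$. Since $\aug(A)/\aug(A')$ is a quotient of $A/A'$, we conclude that $\dim_M\aug(A')\ge b/2$.
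\end{proof}

\begin{prop}\label{prop:step}
Let $X_0,\ldots,X_n$ be infinite $\Gamma$-sets. Assume that for every non-empty $J\subset\{0,\ldots,n\}$ the function $\Gamma x\mapsto\betti_{n+1-|J|}(\Gamma_x)$ on $\Gamma\bs X_J$ takes finite values and tends to zero. Then $\betti_n(\Gamma)=0$.
\end{prop}

\begin{proof}
Suppose not, and take $F$ and $c$ from Theorem~\ref{thm:local}. Let $\varepsilon>0$. Only finitely many orbits, for all $J$ together, have a value $\ge\varepsilon$. Let $S<\infty$ be the sum of their values. Choose sets $B_j\subset X_j$ with $N$ elements each. Since $|O_J|\le(|F|N)^{|J|}$, inequality~\eqref{eq:local} gives
\[
c\le S/N+\varepsilon\,(|F|+1)^{n+1}.
\]
Letting $N\to\infty$ and then $\varepsilon\to0$ yields a contradiction.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

If we decrease $n$ and discard the superfluous subgroups, then the sets $\Omega_i$ and their subsets of saturated configurations can only shrink. So the assumptions persist, and it is enough to prove that $\betti_n(\Gamma)=0$. Suppose that $\betti_n(\Gamma)\ne0$.

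Put $X_j=\Gamma/\Lambda_j$. Let $D$ be the set of degrees $i$ for which $f_i$ does not tend to zero on $\Omega_i$. We claim that for every $r\in\{0,\ldots,d+1\}$ there are
\begin{itemize}
\item integers $n=n_0>n_1>\cdots>n_r\ge0$ with $n_1,\ldots,n_r\in D$,
\item a set $J\subset\{0,\ldots,n+d\}$ with $|J|=n-n_r+r$, and
\item a point $x\in X_J$ whose stabilizer $\Delta$ satisfies $\betti_{n_r}(\Delta)\ne0$ and has an infinite orbit in each of $X_0,\ldots,X_{n+d}$.
\end{itemize}
For $r=d+1$ this gives $|D|\ge d+1$, which contradicts (3).

For $r=0$ take $J=\emptyset$ and $\Delta=\Gamma$. This is possible since the $\Lambda_j$ have infinite index. Assume that the claim holds for some $r\le d$. The complement of $J$ has $n_r+1+d-r\ge n_r+1$ elements. Choose a subset $J'$ of it with $n_r+1$ elements, and an infinite $\Delta$-orbit $Y_j\subset X_j$ for each $j\in J'$.

Let $\emptyset\ne I\subset J'$, and put $i=n_r+1-|I|$. For $y\in Y_I$ the $\Gamma$-orbit of $(x,y)\in X_{J\cup I}$ is a configuration $\omega(y)$ with $\Lambda^{\omega(y)}=\Delta_y$. Its size $k+1=|J|+|I|$ satisfies
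\[
i+k=n+r\le n+d\qquad\text{and}\qquad 2i+k\le n_r+n+r\le2n,
\]
where we used $i\le n_r\le n-r$. Thus $\omega(y)\in\Omega_i$. Since $\Delta$ is the stabilizer of $x$, the map $y\mapsto\omega(y)$ induces an injection $\Delta\bs Y_I\to\Omega_i$. By (1) the numbers $\betti_i(\Delta_y)=f_i(\omega(y))$ are finite.

We now apply Proposition~\ref{prop:step} to the group $\Delta$, the degree $n_r$ and the sets $Y_j$, $j\in J'$. As $\betti_{n_r}(\Delta)\ne0$, there is a set $I$ such that $\betti_i(\Delta_y)$ does not tend to zero on $\Delta\bs Y_I$. In particular $i\in D$, and $\Delta\bs Y_I$ is infinite. Since each $Y_j$ is a single orbit, this forces $|I|\ge2$, that is, $i<n_r$.

By (2) there is $y\in Y_I$ such that $\betti_i(\Delta_y)\ne0$ and $\omega(y)$ is not saturated. The latter means that $\Delta_y$ has an infinite orbit in every $X_j$. Finally, $|J\cup I|=n-i+r+1$. So the integer $n_{r+1}=i$, the set $J\cup I$ and the point $(x,y)$ satisfy the claim for $r+1$.\qed

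\section{Applications}

\subsection{The groups \texorpdfstring{$\SL_n$ and $\PGL_n$}{SLn and PGLn}}\label{subsec:SL}

Let $R$ be an infinite integral domain with field of fractions $K$, and let $V=K^n$. For subspaces $W,U\subset V$ consider the group
\[
T(W,U)=\{g\in\SL_n(R)\mid(g-1)W=0,\ (g-1)V\subset U\}.
\]
It preserves every line contained in $W$ and every hyperplane containing $U$. The next lemma is a variant of the use of transvections in~\cite[Theorem~4.1]{BFS}.

\begin{lemma}\label{lem:unipotent}
Assume that $W\ne V$, that $U\ne0$, and that $V$ is not the direct sum of $W$ and $U$. Then $T(W,U)$ contains an infinite abelian subgroup which is normalized by all elements of $\GL_n(R)$ preserving $W$ and $U$.
\end{lemma}

\begin{proof}
Put $(W',U')=(W,U\cap W)$ if $U\cap W\ne0$, and $(W',U')=(U+W,U)$ otherwise. In both cases $0\ne U'\subset W'\ne V$. The group $T(W',U')$ lies in $T(W,U)$ and is normalized by the elements in question. It is abelian since $(g-1)(h-1)=0$ for any two of its elements. By clearing denominators we find a non-zero matrix $S$ over $R$ with $SW'=0$ and $SV\subset U'$. The group contains $1+aS$ for all $a\in R$, so it is infinite.
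\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
Let $\Gamma=\SL_n(R)$. We take $n-1$ copies of the stabilizer of a coordinate line and $n-1$ copies of the stabilizer of a coordinate hyperplane. These $2n-2$ subgroups have infinite index. We show that every $\Lambda^\omega$ has an infinite abelian normal subgroup. The vanishing then follows from Theorem~\ref{thm:main}, applied with $d=0$ and with $2n-3$ in place of $n$.

The group $\Lambda^\omega$ is the stabilizer of a non-empty tuple of at most $n-1$ lines and at most $n-1$ hyperplanes. It preserves the span $W\ne V$ of the lines and the intersection $U\ne0$ of the hyperplanes. By Lemma~\ref{lem:unipotent} we may assume that $V=W\oplus U$. Then $W\ne0$, since the tuple is non-empty. Let $\pi$ be the projection onto $W$ along $U$, and choose $a\in R\setminus\{0\}$ such that $a\pi$ has entries in $R$. For a unit $x$ with $x^n-1\in aR$ the matrix
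\[
z_x=x^{-\dim W}\bigl(1+(x^n-1)\pi\bigr)
\]
has entries in $R$. It acts by $x^{\dim U}$ on $W$ and by $x^{-\dim W}$ on $U$. So it has determinant $1$, preserves the given lines and hyperplanes, and is central in $\Lambda^\omega$. Since $z_x$ determines $x^n$, the center of $\Lambda^\omega$ is infinite.

The ring $R=\bbF_q[t,t^{-1}]$ satisfies the assumption because its proper quotients are finite and $t$ is a unit of infinite order. Both $\SL_n(R)$ and $\SL_n(\bbF_q[t^{-1}])\times\SL_n(\bbF_q[t])$ are lattices in $\SL_n(\bbF_q((t)))\times\SL_n(\bbF_q((t^{-1})))$. Their $L^2$-Betti numbers are therefore proportional~\cite{gaboriau}. By~\cite[Theorem~1.7]{PST} one has, for all $m\ge2$,
\begin{equation}\label{eq:PST}
0<\betti_{m-1}(\SL_m(\bbF_q[t]))<\infty,\qquad\betti_i(\SL_m(\bbF_q[t]))=0\ \text{ for $i\ne m-1$.}
\end{equation}
The K\"unneth formula now gives $\betti_{2n-2}(\SL_n(R))\ne0$.
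\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PGL}]
Let $\Gamma=\PGL_n(K)$. Let $X_0,\ldots,X_{n-1}$ be copies of the set of lines in $V$, and let $X_n,\ldots,X_{2n-2}$ be copies of the set of hyperplanes. Call a tuple $x\in X_J$, $J\ne\emptyset$, \emph{spanning} if its lines span $V$. If $x$ is not spanning, the preceding proof with $R=K$ provides an infinite abelian subgroup of $\SL_n(K)$ whose image is an infinite normal subgroup of $\Gamma_x$. As before, this gives vanishing up to degree $2n-3$.

Suppose that $\betti_{2n-2}(\Gamma)\ne0$, and take $F$ and $c$ from Theorem~\ref{thm:local}. The stabilizer of a spanning tuple is abelian, so its $L^2$-Betti numbers vanish in positive degrees. Hence only orbits of spanning tuples with $J=\{0,\ldots,2n-2\}$ contribute to~\eqref{eq:local}, and for each of them $\betti_0(\Gamma_x)\le1$. For $j\ge1$ let $B_j$ be a single point. Every contributing orbit contains a tuple $(\ell,y)$, where $\ell\in B_0$ and $y$ lies in the finite set $\Theta=\prod_{j\ge1}F^{-1}FB_j$. It remains to choose $B_0$ so that there are few such orbits.

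Choose pairwise linearly independent vectors $u_1,\ldots,u_s$, $s\ge2$, such that for every $y\in\Theta$ one of them, say $u_{l(y)}$, lies in all $n-1$ hyperplanes of $y$. Assume that $(Kv,y)$ and $(Kv',y)$ are spanning and that $v'-v\in Ku_{l(y)}$. Then these tuples lie in the same orbit. Indeed, the lines of $y$ span a hyperplane $H$ which contains neither $v$ nor $v'$. The automorphism $g$ with $g|_H=1$ and $gv=v'$ satisfies $(g-1)V\subset Ku_{l(y)}$, so it fixes $y$.

Let $N\ge2$. Given scalars $\xi_{l,k}$ for $1\le l\le s$ and $1\le k\le N$, put
\[
v_a=\sum_{l=1}^s\xi_{l,a_l}u_l\qquad\text{for $a\in\{1,\ldots,N\}^s$.}
\]
For $a\ne a'$ the product $v_a\wedge v_{a'}$ is a non-zero polynomial in the $\xi_{l,k}$: if $a_l\ne a'_l$ and $m\ne l$, the coefficient of $\xi_{l,a_l}\xi_{m,a'_m}$ is $u_l\wedge u_m$. As $K$ is infinite, we can choose the scalars so that the $Kv_a$ are $N^s$ distinct lines. Let $B_0$ be the set of these lines. The orbit of a spanning tuple $(Kv_a,y)$ is determined by $y$ and the entries $a_l$ with $l\ne l(y)$. So at most $|\Theta|N^{s-1}$ orbits contribute, and~\eqref{eq:local} gives $c\le|\Theta|/N$. This is false for large $N$.
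\end{proof}

\subsection{Arithmetic groups and optimality}\label{subsec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(a) Let $R=\bbF_q[t]$, $V=\bbF_q(t)^{n+1}$ and $\Gamma=\SL_{n+1}(R)$. Then $\betti_n(\Gamma)\ne0$ by~\eqref{eq:PST}. Take $n$ copies of the stabilizer of the vector $e_1$ and $d$ copies of the stabilizer of the functional $e_1^*$. Every $\Lambda^\omega$ has the form $T(W,U)$, where $W$ is the span of at most $n$ vectors and $U$ is the common kernel of at most $d$ functionals. Thus $W\ne V$ and $\dim U\ge2$.

If $V$ is not the direct sum of $W$ and $U$, all $L^2$-Betti numbers of $\Lambda^\omega$ vanish by Lemma~\ref{lem:unipotent}. Otherwise $\dim U=n+1-b$ with $1\le b\le d$. Restriction to $U$ then embeds $\Lambda^\omega$ into $\SL(U\cap R^{n+1})\cong\SL_{n+1-b}(R)$. The image has finite index: it contains the principal congruence subgroup of level $a$, where $a\ne0$ clears the denominators of the projection onto $U$ along $W$. By~\eqref{eq:PST} the $L^2$-Betti numbers of $\Lambda^\omega$ are finite and vanish outside degree $n-b$. So (1) holds, and (3) holds with the exceptional degrees $n-d,\ldots,n-1$.

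In all cases $\Lambda^\omega$ is infinite. The orbits $\Gamma e_1$ and $\Gamma e_1^*$ are infinite and contain bases of $V$ and $V^*$. So a subgroup that has only finite orbits on one of them is finite. Hence no configuration is saturated, and (2) holds.

(b) Consider the positive definite quadratic form
\[
Q=x_1^2+\cdots+x_{2n}^2+y_1^2+2y_2^2+5y_3^2+10y_4^2
\]
on $V=\bbQ^{2n+4}$. Over $\bbQ_5$ the first $2n$ terms form a sum of $n$ hyperbolic planes, since $-1$ is a square. The last four terms form an anisotropic form, since $-2$ is not a square modulo $5$. So $\SO(Q)$ has rank $n$ over $\bbQ_5$, and $\Gamma=\SO(Q)(\bbZ[1/5])$ is a cocompact lattice in $\SO(Q)(\bbQ_5)$. Let $\Lambda$ be the stabilizer of the vector $e_1$.

An intersection $\Delta$ of $k$ conjugates of $\Lambda$ is the pointwise stabilizer of a subspace $W$ of dimension at most $k$. Since $Q$ is definite, $V=W\oplus W^\perp$, and $\Delta$ is a $\{5\}$-arithmetic subgroup of the reductive group $\SO(W^\perp)$. By Borel and Serre~\cite{BS} such a group is virtually of type $\mathrm{FP}_\infty$. Hence its $L^2$-Betti numbers are finite.

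If $k\le2n-1$, then $\dim W^\perp\ge5$, so $W^\perp$ is isotropic over $\bbQ_5$. Then $\Delta$ is a lattice in a non-compact group, hence infinite. As an infinite $\{5\}$-arithmetic subgroup of the absolutely almost simple group $\SO(Q)$, the group $\Gamma$ is Zariski dense. So $\Gamma e_1$ spans $V$, and the infinite group $\Delta$ has an infinite orbit in $\Gamma e_1$. By Example~\ref{ex:commensurated} it is not commensurated.

It remains to see that $\betti_n(\Gamma)\ne0$. By what we just proved and Corollary~\ref{cor:2n}, the $L^2$-Betti numbers of the infinite group $\Gamma$ vanish below degree $n$. They vanish above degree $n$ because $\Gamma$ acts properly and cocompactly on the Bruhat--Tits building, which is contractible of dimension $n$. Thus $(-1)^n\betti_n(\Gamma)$ is the Euler characteristic of $\Gamma$. By a theorem of Serre~\cite[\S3]{serre}, the Euler characteristic of a cocompact lattice in a semisimple $p$-adic group is non-zero.
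\end{proof}

\begin{remark}
Conditions (1) and (2) of Theorem~\ref{thm:main} are needed in every degree in which they are not automatic. Let $\Phi$ be the free group of rank two and $\Gamma=\Phi^n$, so that $\betti_n(\Gamma)=1$. Let $d\ge1$, and let all $\Lambda_j$ be equal to $\Lambda$.

For $0\le i<n$ and $\Lambda=\Phi^i\times\{1\}$, the only condition that fails is (2) in degree $i$, although $f_i$ is bounded. For $1\le i\le n$ let $\Lambda=\Phi^{i-1}\times H\times\{1\}$, where $H$ is a point stabilizer of a highly transitive action of $\Phi$ on an infinite set. Then no configuration is saturated, and $f_l=0$ for $l\ne i$ by the K\"unneth formula. So the only condition that fails is (1) in degree $i$.

We do not know whether boundedness would suffice in condition (3). We also do not know whether Theorem~\ref{thm:optimal}(a) holds with coinciding subgroups when $0<d<n-1$.
\end{remark}

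\subsection{Random intersections}

\begin{corollary}\label{cor:random}
Let $\Lambda<\Gamma$. Let $\mu$ be a probability measure on $\Gamma$ whose support contains the identity and generates $\Gamma$ as a semigroup. Let $\gamma_0,\ldots,\gamma_n$ be independent random elements with law $\mu^{*t}$. Assume that for every $k\in\{0,\ldots,n\}$
\[
\betti_{n-k}\bigl(\gamma_0\Lambda\gamma_0^{-1}\cap\ldots\cap\gamma_k\Lambda\gamma_k^{-1}\bigr)\to0\quad\text{in probability as $t\to\infty$.}
\]
Then $\betti_n(\Gamma)=0$.
\end{corollary}

\begin{proof}
Suppose not, and take $F$ and $c$ from Theorem~\ref{thm:local}. Call $(\gamma_0,\ldots,\gamma_n)\in\Gamma^{n+1}$ \emph{bad} if for some non-empty $J$
\[
\betti_{n+1-|J|}\Bigl(\bigcap_{j\in J}\gamma_j\Lambda\gamma_j^{-1}\Bigr)\ge c\,(|F|+1)^{-n-1}.
\]
By assumption, the probability of a bad tuple tends to zero as $t\to\infty$. For $X_j=\Gamma/\Lambda$ and $B_j=\{\gamma_j\Lambda\}$ the sum~\eqref{eq:local} has at most $(|F|+1)^{n+1}$ terms. So every tuple becomes bad after left multiplication by a suitable element of $F^{n+1}$. Choose $s$ and $\delta>0$ such that $\mu^{*s}\ge\delta$ on $F$. Then for all $t\ge s$ a random tuple is bad with probability at least $\delta^{n+1}$, a contradiction.
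\end{proof}

\subsection{Permutation group theoretic criteria}

Bader, Furman and Sauer show in~\cite[Theorem~4.4]{BFS} that a transitive action with amenable stabilizers of a group with a non-zero $L^2$-Betti number has discrete image. We obtain a counterpart for stabilizers with finite $L^2$-Betti numbers.

\begin{theorem}
Let $n\ge1$ and $\betti_n(\Gamma)\ne0$. Let $X$ be a transitive $\Gamma$-set such that the pointwise stabilizers of non-empty finite subsets have finite $L^2$-Betti numbers up to degree $n$. Then the closure $G$ of the image of $\Gamma$ in $\Sym(X)$ is locally compact. More precisely, some set of at most $2n$ points has compact pointwise stabilizer in $G$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:2n} and Example~\ref{ex:commensurated} there is $x\in X^{2n}$ such that all orbits of $\Gamma_x$ in $X$ are finite. Since $G_x$ is open in $G$, the image of $\Gamma_x$ is dense in $G_x$. So $G_x$ is a closed subgroup of $\Sym(X)$ with finite orbits, hence compact.
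\end{proof}

Our last result is an obstruction to finiteness properties of permutational wreath products. Obstructions of a different kind are given in~\cite{FKLZ}.

\begin{theorem}
Let $X$ be an infinite $\Gamma$-set such that $\bbZ\wr_X\Gamma$ is of type $\mathrm{FP}_{n+1}$. Then $\betti_i(\Gamma)=0$ for every $i\in\{0,\ldots,n\}$.
\end{theorem}

\begin{proof}
By~\cite[Theorem~A]{BCK} the assumption implies, for $0\le k\le n$, that $\Gamma$ acts on $X^{k+1}$ with finitely many orbits and with stabilizers of type $\mathrm{FP}_{n-k}$. So Corollary~\ref{cor:orbits} applies.
\end{proof}

\end{document}
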